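\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ct}{2^{<\nn}}
\newcommand{\sg}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Non-separable dual ranges and quotients with a James tree basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable Banach space. We prove that $X$ has no complemented copy of $\ell_1$ if and only if every operator from $X$ into a separable space whose dual has non-separable range induces, between suitable quotients, a map of one James tree type Schauder basis onto another. We also sharpen Dodos' theorem on the fixing properties of such operators. In both results the bound is optimal.
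\end{abstract}

\maketitle

\section{Introduction}

An operator\footnote{Operators are bounded and linear, and Banach spaces are real.} which is large in some sense can often be shown to act faithfully on a recognizable object. For operators whose dual has non-separable range the model result is due to H. P. Rosenthal \cite{Ro1}: if the domain is $C[0,1]$, then the operator is an isomorphism on a copy of $C[0,1]$. For a general separable domain C. Stegall \cite{St} showed that the Haar operator factors through it. P. Dodos \cite{Do} identified the object which is preserved. It is modelled on the basis of the James tree space $JT$ \cite{Ja}.

Families indexed by the Cantor tree $\ct$ will be ordered first by length and then lexicographically.

\begin{defn}
A bounded family $(x_t)_{t\in\ct}$ in a Banach space $X$ is a \emph{weak James tree} if it is weakly null along every infinite antichain and, for every $\sg\in2^\nn$, the sequence $(x_{\sg|n})$ has a weak* limit $x^{**}_\sg\in X^{**}$. It is a \emph{JT-sequence} if, in addition, it is a seminormalized basic sequence and the $x^{**}_\sg$ are distinct elements of $X^{**}\setminus X$. A JT-sequence which spans $X$ is a \emph{JT-basis}.
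\end{defn}

In \cite{Do} JT-sequences are called topologically equivalent to the basis of James tree. Let $T:X\to Y$ be an operator between separable spaces. The main theorem of \cite{Do} says that, \emph{if $X$ does not contain $\ell_1$}, then $T^*$ has non-separable range exactly when $T$ fixes a JT-sequence, that is, maps some JT-sequence to a JT-sequence. For the identity this goes back to \cite{ADK1,ADK2}. When $X$ contains $\ell_1$ only a one-sided statement is obtained in \cite{Do}: either $T$ fixes a copy of $\ell_1$, or $T(X)$ contains a JT-sequence with a bounded lifting.

Later P. Brooker \cite[Theorem 3.1]{Br} found, whenever $T^*$ has non-separable range, a basic tree in $X$ whose image is a Schauder basis of a quotient of $Y$. His theorem needs no hypothesis on $\ell_1$, but it asserts no weak convergence along branches or antichains. We study the following question.

\begin{problem}
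How far can the hypothesis on $\ell_1$ be relaxed if the James tree structure is to be present on both sides of the operator?
\end{problem}

We give a complete answer for the following form of fixing.

\begin{defn}
An operator $T:X\to Y$ \emph{fixes a JT-basis in a quotient} if there is a closed subspace $M$ of $Y$ such that the induced operator $X/T^{-1}(M)\to Y/M$ maps a JT-basis of $X/T^{-1}(M)$, term by term, to a JT-basis of $Y/M$.
\end{defn}

This property forces $T^*$ to have non-separable range \cite[Lemma 13]{Do}. To measure non-separability, let $s(T)$ be the supremum of all $\theta\geq0$ for which there is a family $(y^*_\alpha)_{\alpha<\omega_1}$ in $B_{Y^*}$ with
\[ \dist\big(T^*y^*_\alpha,\operatorname{span}\{T^*y^*_\beta:\beta<\alpha\}\big)\geq\theta \quad\text{for every } \alpha<\omega_1. \]
Thus $s(T)>0$ exactly when $T^*$ has non-separable range. The \emph{branch functionals} of a basis $(y_t)$ are the functionals $y_t\mapsto\one_{t\sqsubset\sg}$, where $\sg\in2^\nn$. Our main result is the following.

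\begin{thm}\label{main}
For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] The space $X$ contains no complemented copy of $\ell_1$.
\item[(ii)] Every operator $T$ from $X$ into a separable space such that $T^*$ has non-separable range fixes a JT-basis in a quotient.
\end{enumerate}
Suppose that \emph{(i)} holds, $0<\theta<s(T)$ and $\ee>0$. Then the two bases can be chosen with basis constant at most $1+\ee$, so that the first lies in the unit ball and the branch functionals of the second have norm at most $1/\theta$. This is impossible for $\theta>s(T)$.
\end{thm}

Condition (i) holds for many spaces containing $\ell_1$, for instance for all spaces with weakly sequentially complete dual. In this generality one has to pass to quotients, since $X$ itself may contain no JT-sequence (see \S7.1).

Our second result concerns fixing inside $X$. A bounded set is \emph{weakly precompact} if each of its sequences has a weak Cauchy subsequence. For a bounded absolutely convex set $A\subseteq X$ put $\|x^*\|_A=\sup_{x\in A}|x^*(x)|$ and
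\[ \chi(T,A)=\inf_Z\ \sup_{y^*\in B_{Y^*}}\ \inf_{z^*\in Z}\|T^*y^*-z^*\|_A, \]
where $Z$ ranges over the linear spans of countable subsets of $X^*$. This number vanishes exactly when $T^*(Y^*)$ is separable for $\|\cdot\|_A$.

\begin{thm}\label{sub}
Let $T:X\to Y$ be an operator between separable spaces and let $A\subseteq X$ be absolutely convex and weakly precompact. Let $0<\theta<\chi(T,A)$ and $\ee>0$. Then there are $(x_t)_{t\in\ct}$ in $A$, a closed subspace $M$ of $Y$ and $(f_\sg)_{\sg\in2^\nn}$ in $B_{Y^*}\cap M^\perp$ with the following properties.
\begin{enumerate}
\item[(1)] Both $(x_t)$ and $(Tx_t)$ are JT-sequences.
\item[(2)] Their images in $X/T^{-1}(M)$ and in $Y/M$ are JT-bases.
\item[(3)] These four sequences have basis constant at most $1+\ee$.
\item[(4)] We have $f_\sg(Tx_t)=\theta\,\one_{t\sqsubset\sg}$ for all $\sg$ and $t$.
\end{enumerate}
For $\theta>\chi(T,A)$ no weak James tree in $A$ satisfies \emph{(4)} with $f_\sg\in B_{Y^*}$.
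\end{thm}

By Rosenthal's $\ell_1$-theorem, the two theorems of \cite{Do} follow by taking $A=B_X$, and by taking the identity of $Y$ with $A=T(B_X)$. We also obtain two characterizations with no hypothesis on $\ell_1$.

\begin{cor}\label{cor}
Let $T:X\to Y$ be an operator between separable spaces.
\begin{enumerate}
\item[(a)] The operator $T$ fixes a JT-sequence if and only if $\chi(T,A)>0$ for some absolutely convex weakly precompact set $A\subseteq X$.
\item[(b)] The range of $T^*$ is non-separable if and only if there are a quotient map $Q:Y\to Y/M$ and a bounded family $(x_t)$ in $X$ such that $(QTx_t)$ is a JT-basis of $Y/M$.
\end{enumerate}
\end{cor}

The methods of \cite{Do} rest on compact sets of Baire-1 functions, which are not available for Theorem \ref{main}. The main new tool is Theorem \ref{czero}. It is an analogue for the Cantor tree of Rosenthal's $c_0$-theorem \cite{Ro3}, as regards branches, and of Elton's dichotomy \cite{El}, as regards antichains. See \cite{AG} for a Ramsey-theoretic study of these dichotomies for sequences, and \cite{PT} for results on weakly null chains of a tree. The difficulty here is that the functionals to be controlled are spread over the whole tree.

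Background material is collected in \S2, and bases are selected in \S3. The $c_0$-theorem occupies \S4. Theorem \ref{main} is proved in \S5, and Theorem \ref{sub} and Corollary \ref{cor} in \S6. Some comments are made in \S7.

\section{Background material}

\subsection{Trees}
We write $ti$ for the node $t$ followed by the digit $i$, $t\bar0$ for the branch $t000\dots$, $t^-$ for the predecessor of $t$, and $t\wedge\sg$ for the longest common initial segment of $t$ and $\sg$. A \emph{dyadic subtree} is a family $(w_t)_{t\in\ct}$ of nodes such that $t\mapsto w_t$ preserves strict extension and incomparability.

A sequence $(t_n)$ is an \emph{$i$-chain} if $t_ni\sqsubseteq t_{n+1}$ for all $n$. It is a \emph{comb} with \emph{spine} $\sg$ if $|t_n\wedge\sg|<|t_n|<|t_{n+1}\wedge\sg|$ for all $n$. The comb has \emph{type} $(i,j)$ if always $\sg(|t_n\wedge\sg|)=i$ and $\sg(|t_n|)=j$. By compactness, every infinite antichain contains a comb of one of the four types.

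\begin{fact}\label{count}
If $(x_t)$ is a weak James tree and $x^*\in X^*$, then $x^{**}_\sg(x^*)=0$ for all but countably many $\sg$.
\end{fact}

\begin{proof}
Otherwise $|x^{**}_\sg(x^*)|>\ee$ for some $\ee>0$ and infinitely many $\sg$. Long initial segments of suitable such $\sg$ form an infinite antichain on which $|x^*(x_t)|>\ee$.
\end{proof}

\subsection{Strong embeddings}
Let $\eee$ be the Polish space of all maps $e:\ct\to\ct$ such that $e(t)i\sqsubseteq e(ti)$ and $|e(t)|$ depends only on $|t|$. It is closed under composition. Put $\bar e(\sg)=\bigcup_ne(\sg|n)$. The restriction $e|n$ of $e$ to the nodes of length less than $n$ is called a \emph{stem of height $n$}. Its \emph{depth} is the least $d$ such that all its values have length less than $d$.

A \emph{coloring} is a map on $\eee$ with finite range which is measurable for the $\sg$-algebra generated by the analytic sets. We use Milliken's theorem \cite{Mi} in the following form (see \cite[Chapter 6]{To}).

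\begin{thm}\label{mil}
Let $c$ be a coloring and let $a$ be a stem of depth $d$. Then there is $f\in\eee$, fixing all nodes of length less than $d$, such that $c(f\circ g)$ is the same for all $g\in\eee$ extending $a$.
\end{thm}

\begin{lem}\label{adapt}
For every sequence $(c_n)$ of colorings there is $e_0\in\eee$ such that, for every $n$, the color $c_n(e_0\circ g)$ depends only on $g|n$.
\end{lem}

\begin{proof}
List the stems as $a_0,a_1,\dots$ with non-decreasing depths $d_j\to\infty$, and let $n_j$ be the height of $a_j$. Choose $f_j$ recursively by applying Theorem \ref{mil} to $a_j$ and to $g\mapsto c_{n_j}(f_0\circ\dots\circ f_{j-1}\circ g)$. The maps $f_0\circ\dots\circ f_j$ converge pointwise to some $e_0\in\eee$. For each $j$ we have $e_0=f_0\circ\dots\circ f_j\circ h$, where $h\in\eee$ fixes the nodes of length less than $d_j$. If $g$ extends $a_j$, then so does $h\circ g$, and the result follows.
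\end{proof}

\subsection{Weakly precompact sets and Lusin gaps}
The next two theorems are needed only in \S6. For $A\subseteq X$ we denote by $\overline A$ its weak* closure in $X^{**}$. Part (a) below is from \cite{BFT,Ro2}, and part (b) is due to Rosenthal (see \cite[Theorem 12]{Do}).

\begin{thm}\label{bft}
Let $A$ be a weakly precompact subset of a separable space.
\begin{enumerate}
\item[(a)] If $D\subseteq A$, then every point of $\overline D$ is the weak* limit of a sequence in $D$.
\item[(b)] If $(x^n_k)_k$ is a weakly null sequence in $A$ for every $n$, then there are $n_0<k_0<n_1<k_1<\cdots$ such that $(x^{n_i}_{k_i})_i$ is weakly null.
\end{enumerate}
\end{thm}

A family of infinite subsets of $\nn$ is \emph{hereditary} if it is closed under infinite subsets. By $\bbb^\perp$ we denote the family of infinite sets which meet every member of $\bbb$ in a finite set. The following is \cite[Theorem I]{DK}, combined with \cite[Fact 3]{DK}.

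\begin{thm}\label{gap}
Let $\aaa$ and $\bbb$ be hereditary families with $\aaa$ analytic, $\bbb$ co-analytic and $\aaa\subseteq\bbb^\perp$. Assume that for every sequence $(B_n)$ in $\bbb$ some member of $\bbb$ meets infinitely many $B_n$. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is a sequence $(M_k)$ in $\bbb^\perp$ such that every member of $\aaa$ is contained, up to a finite set, in some $M_k$.
\item[(ii)] There is a continuous map $2^\nn\ni\omega\mapsto(L_\omega,N_\omega)\in\aaa\times\bbb$ such that $L_\omega\cap N_\omega=\varnothing$, and $(L_\omega\cap N_{\omega'})\cup(L_{\omega'}\cap N_\omega)\neq\varnothing$ for $\omega\neq\omega'$.
\end{enumerate}
\end{thm}

\subsection{Copies of $c_0$}
We use two results of Bessaga and Pe{\l}czy\'nski \cite{BP1}. First, $X^*$ contains $c_0$ if and only if $X$ contains a complemented copy of $\ell_1$. Second, if a series is weakly unconditionally Cauchy and the norms of its terms are bounded away from zero, then a subsequence of its terms is equivalent to the basis of $c_0$.

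\section{Selection of bases}

The next lemma combines the constructions of Stegall \cite{St}, Mazur, and Johnson and Rosenthal \cite{JR}, as was done by Brooker \cite{Br}. We give the proof because we must keep track of the constant and of the weak James tree.

\begin{lem}\label{select}
Let $T:X\to Y$ be an operator between separable spaces, let $A\subseteq X$ be bounded and absolutely convex, and let $0<\theta<\theta'$ and $\ee>0$.
\begin{enumerate}
\item[(a)] Let $(y^*_\gamma,x^{**}_\gamma)_{\gamma\in\Gamma}$ be an uncountable family in $B_{Y^*}\times\overline A$ with $x^{**}_\gamma(T^*y^*_\gamma)=\theta'$. Assume that each $T^*y^*_{\gamma'}$ is annihilated by all but countably many $x^{**}_\gamma$. Then there are $(x_t)$ in $A$ and a weak* continuous map $\sg\mapsto f_\sg\in B_{Y^*}$ with $f_\sg(Tx_t)=\theta\,\one_{t\sqsubset\sg}$.
\item[(b)] Assume that $A$ contains a weak James tree $(u_t)$ with $\|T^{**}u^{**}_\sg\|>\theta'$ for every $\sg$. Then there are $(x_t)$ in $A$, $M$ and $(f_\sg)$ as in Theorem \ref{sub}.
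\end{enumerate}
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$ with $(1+\delta)^2\theta\leq\theta'$ and put $\delta_n=2^{-n-1}\delta$. Let $(t_n)$ be the enumeration of $\ct$.

(a) Discarding countably many indices, we may assume that every weak* neighborhood of each $y^*_\gamma$ contains $y^*_{\gamma'}$ for uncountably many $\gamma'$. We choose $\gamma_n\in\Gamma$, $g_n\in Y^*$ and $z_n\in(1+\delta)A$ recursively.

At step $n$ let $G_n=\{T^*y^*_{\gamma_k}:k<n\}$. Let $E_n\supseteq E_{n-1}$ be a finite subset of $Y$, with $E_0=\varnothing$, containing the first $n$ terms of a fixed dense sequence in $Y$ and the images of the first $n$ terms of a fixed dense sequence in $X$. Write $t_n^-=t_p$ and put
\[ h_n=y^*_{\gamma_n}-y^*_{\gamma_p},\qquad g_n=h_n-\frac1{\theta'}\sum_{k<n}h_n(Tz_k)\,g_k, \]
with $g_0=h_0=y^*_{\gamma_0}$. We select $\gamma_n$ so that $x^{**}_{\gamma_n}$ annihilates $G_n$, and so that $y^*_{\gamma_n}$ is weak* close enough to $y^*_{\gamma_p}$ to give
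\begin{equation}\label{small}
\|g_n-h_n\|\leq\delta_n\quad\text{and}\quad|g_n(y)|\leq\delta_n\ \text{ for } y\in E_n.
\end{equation}
Let $\Phi$ be evaluation at the finite set $G_n\cup\{T^*y^*_{\gamma_n}\}$. The set $\Phi(A)$ is a neighborhood of zero in its span, and its closure contains $\Phi(x^{**}_{\gamma_n})$. So we can pick $z_n\in(1+\delta)A$ with $\Phi(z_n)=\Phi(x^{**}_{\gamma_n})$.

By induction, $g_n(Tz_m)$ equals $\theta'$ if $n=m$ and $0$ otherwise. The $h_n$ telescope along branches, so the partial sums of $\sum_{t_n\sqsubset\sg}g_n$ have norm at most $1+\delta$. By \eqref{small} this series is weak* convergent and its sum is weak* continuous in $\sg$. Put
\[ x_{t_n}=\frac{z_n}{1+\delta},\qquad f_\sg=\frac{(1+\delta)\theta}{\theta'}\sum_{t_n\sqsubset\sg}g_n. \]

(b) Let $\Gamma=2^\nn$ and $x^{**}_\gamma=u^{**}_\gamma$, and choose $y^*_\gamma\in B_{Y^*}$ with $x^{**}_\gamma(T^*y^*_\gamma)=\theta'$. We retain only those $\gamma$ for which $(\gamma,y^*_\gamma)$ is a condensation point of the set of all such pairs. By Fact \ref{count} the sets $G_n$ may now be enlarged by arbitrary finite sets. We repeat the construction with three additions.

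First, we choose nodes $w_{t_n}\sqsubset\gamma_n$. Take $\gamma_n\neq\gamma_p$ agreeing with $\gamma_p$ up to the length of all previously chosen nodes. Let $w_{t_n}$ be an initial segment of $\gamma_n$ which does not lie on $\gamma_p$. If it is long enough, we can take $z_n\in u_{w_{t_n}}+\delta_nA$. Then $(w_t)$ is a dyadic subtree, and so $(x_t)$ is a weak James tree.

Second, we make the sets $G_n$ increasing. We include in $G_n$ a finite subset of $B_{X^*}$ which $(1+\delta)$-norms $\operatorname{span}\{z_k:k<n\}$, and the image under $T^*$ of a finite subset of $B_{Y^*}$ which $(1+\delta)$-norms $\operatorname{span}\{Tz_k:k<n\}$. Then $(z_n)$ and $(Tz_n)$ are basic with constant at most $1+\delta$.

Third, for $n\geq1$ we include in $E_n$ finite $(\delta/n)$-nets of $B_Y$ and of $T(B_X)$ for the seminorm $\max_{k<n}|g_k(\cdot)|$. Let $M=\bigcap_n\ker g_n$, with quotient map $Q$. For $y\in\bigcup_nE_n$, \eqref{small} gives
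\[ Qy=\frac1{\theta'}\sum_kg_k(y)\,QTz_k, \]
because the series converges absolutely and the $g_k$ separate the points of $Y/M$. Hence the vectors $QTz_k$ span $Y/M$. Let $y\in B_Y$, and let $y'\in B_Y\cap E_n$ be a point of the net close to $y$. Then
\[ \Big\|\frac1{\theta'}\sum_{k<n}g_k(y)\,QTz_k\Big\|\leq\|Qy'\|+\frac{2\delta}{\theta'}\sup_k\|Tz_k\|, \]
which is at most $1+\ee$ if $\delta$ is small. So $(QTz_k)$ is a basis of $Y/M$ with constant at most $1+\ee$. The same argument with $T^*g_k$ and $B_X$ applies to $X/T^{-1}(M)$.

All four sequences are thus basic weak James trees. The functionals $f_\sg$ show that they are seminormalized and that their branch limits are distinct and non-zero. These limits lie outside the respective spaces, since a basic sequence has no non-zero weak limit.
\end{proof}

\section{A $c_0$-theorem for the Cantor tree}

\begin{thm}\label{czero}
Let $X$ be a separable space such that $X^*$ does not contain $c_0$. Let $(x_t)$ be a bounded family in $X$, and let $\sg\mapsto b_\sg\in X^*$ be weak* continuous with $b_\sg(x_t)=\one_{t\sqsubset\sg}$. Then there is a dyadic subtree $(w_t)$ such that the image of $(x_{w_t})$ in $X/\bigcap_{\sg\in P}\ker b_\sg$ is a weak James tree. Here $P$ is the set of branches passing through infinitely many $w_t$.
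\end{thm}

We argue by contradiction. Every subtree then carries a functional which oscillates along a branch or stays large on a comb. Lemma \ref{adapt} allows us to know its coefficients before the next level of the subtree is placed. We steer the offending nodes along fixed branches, and place the other nodes so that they contribute nothing on average. Each oscillation then produces a vector which can be included or omitted at will, and these vectors generate $c_0$.

\subsection{Witnesses}
Assume that $\|b_\sg\|\leq1$ and $\|x_t\|\leq K$. By $C$ we denote constants depending only on $K$. For $e\in\eee$ the families $(x_{e(t)})$ and $(b_{\bar e(\sg)})$ satisfy the same hypotheses, and we may pass to them. Fix a dense sequence $(z_j)$ in $B_X$. By uniform continuity we may thus assume that
\begin{equation}\label{osc}
|b_\sg(z_j)-b_{\sg'}(z_j)|\leq4^{-n}\quad\text{whenever } j<n \text{ and } \sg|n=\sg'|n.
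\end{equation}
This is preserved by further passages.

Fix a perfect downwards closed tree $R\subseteq\ct$ such that $t0\in R$ for every $t\in R$, and such that each level has exactly one node $t$ with $t1\in R$. We call this $t$ the \emph{splitting node} of its level. The set of branches of $R$ is denoted by $[R]$. For $e\in\eee$ let $W_e$ be the weak* closed span of $\{b_{\bar e(\sg)}:\sg\in[R]\}$. To $x^*\in W_e$ we associate the array $a_t=x^*(x_{e(t)})$.

Call an array \emph{regular} if it converges along every branch and tends to zero along every infinite antichain. If for some $e$ all elements of $W_e$ have regular arrays, then the images under $e$ of the splitting nodes form the required subtree. \emph{So we assume that every $W_e$ has an element whose array is not regular.}

For an array $(a_t)$ put $\lambda(t)=\sum\{a_s:|s|=|t|,\ s<_{\rm lex}t\}$. A \emph{witness} for $e$ consists of an array $(a_t)$, a branch $\sg\in[R]$ and nodes $r_k,s_k,t_k\in R$ $(k\in\nn)$ with the following properties. We write $\sg_k$ for the initial segment of $\sg$ of length $|t_k|$.
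\begin{enumerate}
\item[(W1)] We have $a_t=a_{t0}+a_{t1}$, $a_t\in2^{-|t|}\mathbb Z$ and $|a_t|\leq6K$ for all $t$, and $a_t=0$ for $t\notin R$.
\item[(W2)] For every $j$ we have $\limsup_n\big|\sum_{|t|=n}a_t\,b_{\bar e(t\bar0)}(z_j)\big|\leq6$.
\item[(W3)] We have $r_k\sqsubset\sg$, $r_k\sqsubseteq s_k\sqsubseteq t_k$ and $|r_k|<|t_k|<|r_{k+1}|$.
\item[(W4)] There are reals $\alpha$ and $\beta\neq0$ such that one of the following holds for all $k$, where $\approx$ denotes equality up to $2^{-k}$.

\noindent\emph{Chain case:} $s_k=r_k$, $t_k\sqsubset\sg$, $a_{r_k}\approx\alpha$ and $a_{t_k}\approx\alpha+\beta$.

\noindent\emph{Comb case:} $s_k=r_ki\not\sqsubset\sg$ for a fixed digit $i$, and $a_{r_k}\approx\alpha$, $a_{\sg_k}\approx\alpha$, $a_{s_k}\approx0$, $a_{t_k}\approx\beta$.
\item[(W5)] Either each of $\lambda(r_k)$, $\lambda(s_k)$, $\lambda(t_k)$, $\lambda(\sg_k)$ converges with error at most $2^{-k}$ (\emph{bounded case}), or one of these four sequences, multiplied by a fixed sign, is at least $k$ for all $k$ (\emph{unbounded case}).
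\end{enumerate}
The \emph{label} of a witness records the cases which occur, the digit $i$ (put $i=0$ in the chain case), and the sequence and sign in the unbounded case.

\begin{lem}
Every $e\in\eee$ has a witness.
\end{lem}

\begin{proof}
Take $x^*\in W_e$ with $\|x^*\|\leq1$ whose array is not regular. The array is additive and vanishes off $R$, since this is true for the generators of $W_e$.

Add to $x^*$ a multiple of $b_{\bar e(\bar0)}$, with coefficient in $[-1,1]$, to make $a_\varnothing$ an integer. Then, for $n=0,1,\dots$ and $t$ the splitting node of level $n$, add $\delta_n(b_{\bar e(t1\bar0)}-b_{\bar e(t\bar0)})$ with $|\delta_n|\leq2^{-n}$ so as to make $a_{t1}\in2^{-n}\mathbb Z$. This does not affect the levels up to $n$. The total correction is an absolutely convergent combination of the $b_{\bar e(\sg)}$, so its array is regular. The new $x^*$ lies in $W_e$ and has norm at most $6$. Its array satisfies (W1) and is not regular.

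Fix $j$ and let $\beta_t=b_{\bar e(t\bar0)}(z_j)$, with $\beta_{\varnothing^-}=0$. By \eqref{osc} the series $\sum_t(\beta_t-\beta_{t^-})x_{e(t)}$ converges absolutely. Every $b_{\bar e(\sg)}$ takes the same value on its sum as on $z_j$, and hence so does $x^*$. By additivity $x^*(z_j)=\lim_n\sum_{|t|=n}a_t\beta_t$, which gives (W2).

If the array diverges along a branch $\sg$, two different cluster values give the chain case. Otherwise it is bounded away from zero on a comb $(t_k)$, whose spine $\sg$ lies in $[R]$. Put $r_k=t_k\wedge\sg$, and let $s_k$ be the successor of $r_k$ below $t_k$. Since $(a_{\sg|n})$ converges, $a_{s_k}\to0$. In either case a subsequence satisfies (W3)--(W5).
\end{proof}

Include the limits in (W4) and (W5) among the data of a witness. Being a witness for $e$ is then a Borel relation. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} we can select a witness for each $e$, measurably for the $\sg$-algebra generated by the analytic sets. Let $c_n(e)$ consist of the following data:
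\begin{itemize}
\item the label, the numbers $a_t$ for $|t|\leq n+1$, and $\sg|(n+1)$;
\item for each $k$ with $|r_k|\leq n$, the node $r_k$ and the first $n+1$ digits of $t_k$ (all of them if $t_k$ is shorter).
\end{itemize}
By (W1) each $c_n$ is a coloring. Passing to the $e_0$ of Lemma \ref{adapt}, we may assume the following.
\begin{enumerate}
\item[(P)] \emph{For every $e\in\eee$ and every $n$, the data $c_n(e)$ depend only on $e|n$.}
\end{enumerate}
In particular, the label does not depend on $e$.

We define $\uu_k=(u_k,u'_k,u''_k)\in\rr^3$ by
\[ u_k=a_{t_k}-a_{s_k},\qquad u'_k=\lambda(t_k)-\lambda(s_k),\qquad u''_k=\lambda(\sg_k)-\lambda(r_k), \]
except that $u''_k=0$ in the chain case, and $u'_k=u''_k=0$ in the unbounded case. Then
\begin{equation}\label{rate}
|u_k-\beta|\leq2\cdot2^{-k}\quad\text{and}\quad\|\uu_{k+1}-\uu_k\|_\infty\leq4\cdot2^{-k}.
\end{equation}

\subsection{States}
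Let $\omega\in2^\nn$ be random with independent digits, where $\omega(q)=0$ for $q\equiv3\pmod4$ and the other digits are fair. For $v\in\ct$ let $v*\omega$ be obtained by replacing the first $|v|$ digits of $\omega$ by $v$. Let $b_v=\mathbb E\,b_{v*\omega}$, as a weak* integral. Then $b_v(x_w)=1$ if $w\sqsubseteq v$, and $b_v(x_w)=0$ if $v$ and $w$ are incomparable. Also $b_{\gamma|q}\to b_\gamma$ weak* for every branch $\gamma$.

Define $\rho\in2^\nn$ by letting $\rho(q)$ be $0,1,0,1-i$ for $q\equiv0,1,2,3\pmod4$ respectively. For $p\equiv3\pmod4$ let $\tau_p$ agree with $\rho$ below $p$ and differ from it at $p$. For $q>p$ let $\tau_p(q)=1$ exactly when $q\equiv2\pmod4$. We call $\rho$ and the $\tau_p$ the \emph{guides}, and put $\kappa(\rho)=1$ and $\kappa(\tau_p)=2$.

Fix a free ultrafilter $\uuu$ on $\nn$. For a guide $\gamma$ put
\[ h^m_\gamma=b_\gamma-b_{(\gamma|4m)1},\qquad j^m_\gamma=b_{(\gamma|(4m+\kappa(\gamma)))0}-b_{(\gamma|4m)1}. \]
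Let $H_\gamma,J_\gamma\in X^{***}$ be the weak* limits of these sequences along $\uuu$. They have norm at most $2$. Given a witness, we write
\[ \Psi_\gamma(t)=a_tH_\gamma+\lambda(t)J_\gamma. \]

A \emph{state} $\pi$ of height $n$ is a stem $e|n$ together with an \emph{anchor} $v_t\in\ct\cup2^\nn$ for each $t$ of length $n$. If $t=sd$, with $d$ a digit, we require $e(s)d\sqsubseteq v_t$. One state \emph{extends} another if its stem does. By (P) a state determines the data $c_n$, so we can define
\[ S(\pi)=\sum_{|t|=n}a_t\,b_{v_t}\in X^*. \]

A \emph{step at level $q$} produces a state of height $n+1$. Here $q$ must exceed the lengths of the values of the stem and of the finite anchors. For each $t$ of length $n$ we let $e(t)$ be a node of length $q$ comparable with $v_t$. The successor $td$ gets the anchor $e(t)d$, except that it keeps the anchor $v_t$ if $v_t$ is a branch passing through $e(t)d$.

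\begin{lem}\label{step}
Let $\pi$ be a state whose infinite anchors are either none, or one guide, or $\rho$ and one $\tau_p$. Suppose that each node $t$ with an infinite anchor lies in $R$, and prescribe a successor $t'\in R$ of it. Let $\xi\in X^{**}$ and $\ee>0$. Then there is a step to a state $\pi'$, in which each $t'$ keeps the anchor $v_t$, such that
\[ \xi\big(S(\pi')-S(\pi)\big)\geq\sum_{v_t\text{ infinite}}\big\langle\Psi_{v_t}(t')-\Psi_{v_t}(t),\xi\big\rangle-\ee. \]
\end{lem}

\begin{proof}
At most one prescribed successor ends with $1$. If one does, and $\gamma_0$ is the corresponding guide, take $q=4m+\kappa(\gamma_0)$. Otherwise take $q=4m$. For large $m$ the last digit of each $t'$ is $v_t(q)$, so $t'$ keeps its anchor.

A node $t$ anchored at a guide $\gamma$ contributes to $S(\pi')-S(\pi)$ exactly
\begin{equation}\label{contr}
(a_{t'}-a_t)\,h^m_\gamma+(\lambda(t')-\lambda(t))\,j^m_\gamma.
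\end{equation}
Indeed, if $t'=t1$, the contribution is $a_{t0}(j^m_\gamma-h^m_\gamma)$, and $\lambda(t')-\lambda(t)=a_{t0}=a_t-a_{t'}$. If $t'=t0$ and $q=4m$, it is $-a_{t1}h^m_\gamma$, and $\lambda(t')=\lambda(t)$. If $t'=t0$ and $q\neq4m$, then $t$ is not the splitting node, so $a_{t1}=0$ and both expressions vanish. Along $\uuu$ the vector \eqref{contr} tends weak* to $\Psi_\gamma(t')-\Psi_\gamma(t)$.

Now let $v_t$ be finite, and consider the random node $w=(v_t*\omega)|q$. As $q$ varies, $\xi(b_w)$ is a bounded martingale with mean $\xi(b_{v_t})$. For $q\not\equiv3\pmod4$, both $|\xi(b_{w0}-b_w)|$ and $|\xi(b_{w1}-b_w)|$ equal the modulus of the next martingale difference. Hence, as $m\to\infty$,
\[ \mathbb E\big[a_{t0}\,\xi(b_{w0})+a_{t1}\,\xi(b_{w1})\big]\longrightarrow a_t\,\xi(b_{v_t}). \]
By (P), the numbers $a_{t0}$ and $a_{t1}$ do not depend on the step. Let $e(t)$ be a value of $w$ for which the bracket is at least its mean. A suitable large $m$ now gives the inequality.
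\end{proof}

A \emph{walk} is an iteration of Lemma \ref{step}, with a fixed $\xi$ and summable errors, in which the nodes anchored at guides follow $\sg$ or the path to some $t_k$. By (P), the current state determines the next node of such a path. It also determines whether the height $|r_k|$, $|s_k|$ or $|t_k|$ has been reached. A walk aimed at one of these heights terminates, since an infinite walk defines an element of $\eee$ and that element has a witness. The inequalities of Lemma \ref{step} telescope along a walk, and the total error can be made arbitrarily small.

\begin{lem}\label{bound}
Every state satisfies $\|S(\pi)\|\leq6$. In the unbounded case $J_\gamma=0$ for every guide $\gamma$.
\end{lem}

\begin{proof}
Since $b_{\gamma|q}\to b_\gamma$ weak*, we may assume that all anchors are finite. Iterate Lemma \ref{step} with $\xi=z_j$ and total error $\ee$. We obtain $e\in\eee$ and states $\pi_n$ of height $n$ with $S(\pi_n)(z_j)\geq S(\pi)(z_j)-\ee$. By \eqref{osc}, for large $n$ the number $S(\pi_n)(z_j)$ differs from the $n$-th sum in (W2) by at most $6K2^{-n}$. So $S(\pi)(z_j)\leq6+\ee$, which proves the first assertion.

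For the second, let $\|\xi\|\leq1$. Start from the state of height $0$ with anchor $\gamma$, and walk to the $k$-th node $w$ of the unbounded sequence in (W5). By the first assertion, $\lambda(w)\langle J_\gamma,\xi\rangle\leq C$. The sign of $\lambda(w)$ is known in advance and $|\lambda(w)|\geq k$. Using $\xi$ and $-\xi$, we get $k\,|\langle J_\gamma,\xi\rangle|\leq C$ for every $k$.
\end{proof}

\subsection{Averaging}
All measures below are finitely supported probability measures. The next lemma turns the estimates for single functionals into norm estimates.

\begin{lem}\label{avg}
Let $\Pi$ be a finite set of states. For $\pi\in\Pi$ let $\mathcal N(\pi)$ be a set of states and let $\uu(\pi)\in\rr^3$. Let $G^m:\rr^3\to X^*$ be uniformly bounded linear maps and let $\eta>0$. Assume that for all $\pi\in\Pi$ and $\xi\in B_{X^{**}}$
\[ \sup_{\pi'\in\mathcal N(\pi)}\xi\big(S(\pi')-S(\pi)\big)\geq\lim_{m\to\uuu}\xi\big(G^m\uu(\pi)\big)-\eta. \]
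Then for every $N$ there are $G\in\operatorname{conv}\{G^m:m\geq N\}$ and measures $\mu_\pi$ on $\mathcal N(\pi)$ such that
\[ \Big\|\int S\,d\mu_\pi-S(\pi)-G\uu(\pi)\Big\|\leq2\eta\quad\text{for all }\pi\in\Pi. \]
\end{lem}

\begin{proof}
As $G$ and the $\mu_\pi$ vary, the tuples $(\int S\,d\mu_\pi-S(\pi)-G\uu(\pi))_{\pi\in\Pi}$ form a convex subset of the $\ell_\infty$-sum of copies of $X^*$. By assumption, every norm one functional has supremum at least $-\eta$ on this set. By the Hahn--Banach theorem its distance from zero is at most $\eta$.
\end{proof}

A \emph{$k$-stop} is a state of height $|r_k|$ in which $r_k$ is anchored at $\rho$ and all other anchors are finite. For $k\geq1$ such a state $\pi$ determines $\uu_{k-1}$, which we denote by $\uu(\pi)$. The same notation is used for its extensions of height $|t_k|$. We write $\uu=(u,u',u'')$ for a general vector of $\rr^3$.

\begin{lem}\label{round}
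Let $k\geq1$ and let $\Pi$ be a finite set of $k$-stops. There are a linear map $D:\rr^3\to X^*$ with $\|D\|\leq C$ and a node $v$ with the following properties.
\begin{enumerate}
\item[(a)] We have $(D\uu)(x_v)=u$ for every $\uu\in\rr^3$.
\item[(b)] For every $\pi\in\Pi$ and $d\in\{0,1\}$ there is a measure $\mu^d_\pi$ on the $(k+1)$-stops extending $\pi$ such that
\[ \Big\|\int S\,d\mu^d_\pi-S(\pi)-d\cdot D\uu(\pi)\Big\|\leq C2^{-k}. \]
\end{enumerate}
\end{lem}

\begin{proof}
We write $\simeq$ for equality in norm up to $C2^{-k}$. We use (W4), (W5), \eqref{rate} and Lemma \ref{bound} freely, and we apply Lemma \ref{avg} with $\eta=C2^{-k}$. In the estimates below $(u,u',u'')$ stands for $\uu(\pi)$.

For $d=0$, walk along $\sg$ to $r_{k+1}$. Since $\Psi_\rho(r_{k+1})\simeq\Psi_\rho(r_k)$, Lemma \ref{avg} with $G^m=0$ gives $\mu^0_\pi$. For $d=1$ we distinguish two cases.

\medskip
\noindent\textsc{Chain case.} Let $G^m\uu=uh^m_\rho+u'j^m_\rho$. We have
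\[ \Psi_\rho(t_k)-\Psi_\rho(r_k)\simeq uH_\rho+u'J_\rho\simeq\Psi_\rho(t_k)-\Psi_\rho(r_{k+1}). \]
Apply Lemma \ref{avg} to the walks from $r_k$ to $t_k$. This gives a map $G$ and measures on finitely many states of height $|t_k|$. Let $N$ exceed all indices $m$ occurring in $G$. Apply Lemma \ref{avg} again, with $-G^m$ for $m\geq N$, to the walks from these states to $r_{k+1}$. This gives a map $-G'$.

Let $\mu^1_\pi$ be the composition of the two measures, and put $D=G-G'$ and $v=\rho|4N$. Then (b) holds. We have $j^m_\rho(x_v)=0$ for all $m$, while $h^m_\rho(x_v)$ is $1$ for $m<N$ and $0$ for $m\geq N$. This gives (a).

\medskip
\noindent\textsc{Comb case.} Fix $p\equiv3\pmod4$ larger than the lengths of all stem values and finite anchors occurring in $\Pi$, and put $\tau=\tau_p$. Given $\pi$ and $\xi\in B_{X^{**}}$, first make a step at level $p$, modified so that $s_k$ receives the anchor $\tau$. This is legitimate because $\tau(p)=i$. The other successor of $r_k$ lies on $\sg$ and keeps the anchor $\rho$. The contribution of $r_k$ is $a_{s_k}(b_\tau-b_\rho)\simeq0$.

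Since $r_k$ is the splitting node of its level, every other node $t$ of that level has $a_{t1}=0$. Since $\omega(p)=0$, the functional $b_{v_t}$ is an average of the functionals $b_{w0}$ with $v_t\sqsubseteq w$ and $|w|=p$. So $e(t)$ can be chosen with $a_t\,\xi(b_{e(t)0})\geq a_t\,\xi(b_{v_t})$. Thus this step decreases $\xi(S)$ by at most $C2^{-k}$. It also changes $\Psi_\rho$ along $\sg$ by at most $4|a_{s_k}|$.

Next walk to the height $|t_k|$, following the path to $t_k$ with the guide $\tau$ and following $\sg$ with the guide $\rho$. We have
\[ \Psi_\tau(t_k)-\Psi_\tau(s_k)+\Psi_\rho(\sg_k)-\Psi_\rho(r_k)\simeq uH_\tau+u'J_\tau+u''J_\rho. \]
Hence Lemma \ref{avg} applies with $G^m\uu=uh^m_\tau+u'j^m_\tau+u''j^m_\rho$ for $m>p$. It gives a map $G$ and measures on finitely many states of height $|t_k|$.

Let $N$ exceed all indices occurring in $G$ and the lengths of all stem values of these states, and put $v=\tau|4N$. In each of these states replace the anchor $\tau$ of $t_k$ by $v$. This changes $S$ by
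\[ a_{t_k}(b_v-b_\tau)\simeq u(b_v-b_\tau). \]

Finally walk along $\sg$ to $r_{k+1}$. Since $\Psi_\rho(r_{k+1})-\Psi_\rho(\sg_k)\simeq-u''J_\rho$, Lemma \ref{avg} applies to the maps $\uu\mapsto-u''j^m_\rho$ for $m\geq N$, and gives a map $G'$. Let $\mu^1_\pi$ be the composed measure and put
\[ D\uu=G\uu+u(b_v-b_\tau)+G'\uu. \]
Then (b) holds. For $p<m<N$ we have $h^m_\tau(x_v)=1$ and $j^m_\tau(x_v)=0$. Moreover $j^m_\rho(x_v)=0$ for $m>p$, and $(b_v-b_\tau)(x_v)=0$. This gives (a).
\end{proof}

\subsection{End of the proof of Theorem \ref{czero}}
Walk forever along $\sg$ with the guide $\rho$. The resulting witness has $\beta\neq0$. So for some $k_0\geq1$ we meet a $k_0$-stop $\pi_0$ with $|u_{k_0-1}|\geq7\cdot2^{-k_0}$. By \eqref{rate}, for all extensions of $\pi_0$ the numbers $u_k$ with $k\geq k_0-1$ have the same sign and satisfy $|u_k|\geq2^{-k_0}$.

Put $\Pi_{k_0}=\{\pi_0\}$. Given $\Pi_k$, apply Lemma \ref{round} to obtain $D_k$ and the measures $\mu^d_\pi$. Let $\Pi_{k+1}$ be the union of the supports of these measures. For $F\subseteq\{k_0,k_0+1,\dots\}$ define measures $\nu^F_k$ on $\Pi_k$ by
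\[ \nu^F_{k_0}=\delta_{\pi_0},\qquad\nu^F_{k+1}=\int\mu^{\one_F(k)}_\pi\,d\nu^F_k(\pi). \]
By \eqref{rate}, the vectors $\int\uu(\pi)\,d\nu^F_k$ converge, with error at most $C2^{-k}$, to a vector $\uu^F$ whose first coordinate is non-zero. Lemma \ref{round} gives
\[ \Big\|\int S\,d\nu^F_{k+1}-\int S\,d\nu^F_k-\one_F(k)\,D_k\uu^F\Big\|\leq C2^{-k}. \]
By Lemma \ref{bound}, $\uu^F$ therefore belongs to the linear subspace
\[ V_F=\Big\{\uu\in\rr^3:\ \sup_n\Big\|\sum_{k\in F,\,k<n}D_k\uu\Big\|<\infty\Big\}. \]

It remains to remove the dependence of $\uu^F$ on $F$. We claim that for all $F_1,F_2$ there is $F$ with $V_F\subseteq V_{F_1}\cap V_{F_2}$. Given $n$ and $l\geq1$, compactness yields $n'>n$ with the following property: whenever $\|\uu\|\leq l$ and $\dist(\uu,V_{F_1})\geq1/l$, the sum of $D_k\uu$ over $F_1\cap I$ has norm greater than $l$ for some interval $I\subseteq[n,n')$. The same holds for $F_2$. Let $F$ agree alternately with $F_1$ and $F_2$ on successive intervals $[n,n')$ of this kind, with $l\to\infty$. This proves the claim.

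Now choose $F$ with $V_F$ of least dimension. By the claim, $V_F\subseteq V_{F'}$ for every $F'$. Hence every subseries of $\sum_kD_k\uu^F$ has bounded partial sums, and so the series is weakly unconditionally Cauchy. By Lemma \ref{round}(a) the norms of its terms are bounded away from zero. Thus $X^*$ contains $c_0$. This contradiction proves Theorem \ref{czero}. \qed

\section{Proof of Theorem \ref{main}}

Assume (i), so that $X^*$ does not contain $c_0$. Let $T:X\to Y$ be as in (ii), and choose $0<\theta<\theta'<\theta_1<\theta_2<s(T)$. By the definition of $s(T)$ and the Hahn--Banach theorem, there are $y^*_\alpha\in B_{Y^*}$ and $x^{**}_\alpha\in B_{X^{**}}$ $(\alpha<\omega_1)$ such that $x^{**}_\alpha(T^*y^*_\alpha)=\theta_2$ and $x^{**}_\alpha(T^*y^*_\beta)=0$ for $\beta<\alpha$. Lemma \ref{select}(a) gives $(x_t)$ in $B_X$ and a weak* continuous family $(f_\sg)$ in $B_{Y^*}$ with $f_\sg(Tx_t)=\theta_1\one_{t\sqsubset\sg}$.

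Apply Theorem \ref{czero} to $b_\sg=T^*f_\sg/\theta_1$, obtaining $(w_t)$ and $P$. Put $M_0=\bigcap_{\sg\in P}\ker f_\sg$, so that $T^{-1}(M_0)=\bigcap_{\sg\in P}\ker b_\sg$. Let
\[ T_0:X/T^{-1}(M_0)\to Y/M_0 \]
be the induced operator. The image $(u_t)$ of $(x_{w_t})$ is a weak James tree in the unit ball of $X/T^{-1}(M_0)$. The functionals $f_\sg$ with $\sg\in P$ show that the images of its branch limits under $T_0^{**}$ have norm at least $\theta_1$. Now apply Lemma \ref{select}(b) to $T_0$ and the unit ball. Since a quotient of a quotient is isometrically a quotient, we obtain (ii) with the stated constants.

To see that the bound is optimal, suppose that bases as in the statement exist for some $\theta$. Let $(\tilde x_t)$ be the first basis, and let $f_\sg\in B_{Y^*}$ be $\theta$ times the branch functionals of the second. Evaluating at $\tilde x_{\sg|n}$ for large $n$ shows that $T^*f_\sg$ is at distance at least $\theta$ from the span of the other $T^*f_{\sg'}$. Hence $\theta\leq s(T)$.

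Finally assume that (i) fails. Then there is a surjection $U:X\to\ell_1(\ct)$. Let $J:\ell_1(\ct)\to JT$ be the formal identity and put $T=JU$. The map $U^*$ is an isomorphic embedding, and the images under $J^*$ of the branch functionals of $JT$ are $1$-separated. So $T^*$ has non-separable range.

We claim that every separable subspace of $\overline{T^*(JT^*)}$ embeds into $c_0$. Let $\Omega$ be the weak* closure in $JT^{**}$ of the unit vector basis. It consists of the basis, its branch limits and $0$, and its third derived set is empty. The norm of $T^*y^*$ is equivalent to $\|J^*y^*\|$, which is the norm of $y^*$ in $C(\Omega)$. A separable subspace of $C(\Omega)$ lies in an algebra $C(\Omega_0)$, where $\Omega_0$ is a metrizable continuous image of $\Omega$. The third derived set of $\Omega_0$ is also empty, so $C(\Omega_0)$ embeds into $c_0$ \cite{BP2}. This proves the claim.

Suppose that $T$ fixes a JT-basis $(\tilde x_t)$ in a quotient given by $M$. Let $(t_n)$ be an infinite antichain, and let $y^*_n\in M^\perp$ be the coefficient functionals of the second basis at the nodes $t_n$. The sequence $x^*_n=T^*y^*_n$ is bounded and biorthogonal to $(\tilde x_{t_n})$, and hence uniformly separated. By the claim, there are $n_0<n_1<\cdots$ such that $(x^*_{n_{2k}}-x^*_{n_{2k+1}})_k$ is equivalent to the basis of $c_0$. The weak* sum of these differences annihilates $T^{-1}(M)$ and takes the value $1$ at every $\tilde x_{t_{n_{2k}}}$. This contradicts the weak nullity of $(\tilde x_{t_n})$. So (ii) fails. \qed

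\section{Proofs of Theorem \ref{sub} and Corollary \ref{cor}}

The idea of using Theorem \ref{gap} is taken from \cite{Do}. We apply it to a closed family which retains the constant. The passage from a gap to chains and combs is in the spirit of \cite{AT}.

\begin{proof}[Proof of Theorem \ref{sub}]
Choose $\theta<\theta'<\theta_1<\chi(T,A)$. Let $(d_n)$ be a dense sequence of non-zero vectors of $A$ in which every term is repeated infinitely often. Let $\bbb$ consist of the infinite sets $L\subseteq\nn$ for which $(d_n)_{n\in L}$ is weakly null. Let $\aaa$ consist of those for which some $y^*\in B_{Y^*}$ satisfies $y^*(Td_n)\geq\theta_1$ for all $n\in L$. Then $\aaa$ is closed and $\bbb$ is co-analytic. By Theorem \ref{bft}(b), the hypotheses of Theorem \ref{gap} hold.

Suppose that alternative (i) of that theorem holds. By Theorem \ref{bft}(a), zero is not in the weak* closure of $\{d_n:n\in M_k\}$. So there is a finite set $F_k\subseteq X^*$ which is annihilated by no point of this closure. By the definition of $\chi(T,A)$ and the Hahn--Banach and bipolar theorems, there are $y^*\in B_{Y^*}$ and $x^{**}\in\overline A$ such that $x^{**}$ annihilates $\bigcup_kF_k$ and $x^{**}(T^*y^*)>\theta_1$. By Theorem \ref{bft}(a), $x^{**}$ is the weak* limit of $(d_n)_{n\in L}$ for some $L\in\aaa$. This set is almost contained in some $M_k$, which contradicts the choice of $F_k$.

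Hence alternative (ii) holds. By continuity we can recursively choose non-empty clopen sets $O_t\subseteq2^\nn$ and integers $k_t$ such that $O_{t0},O_{t1}\subseteq O_t$ and
\[ k_t\in L_\omega\ \text{ for }\omega\in O_{t0},\qquad k_t\in N_\omega\ \text{ for }\omega\in O_{t1}. \]
Along a $0$-chain all the $k_t$ belong to a single $L_\omega$. Along a $1$-chain they belong to a single $N_\omega$. In the latter case they are distinct: if $s1\sqsubseteq t$ and $\omega\in O_{t0}$, then $k_s\in N_\omega$ and $k_t\in L_\omega$. So $u_t=d_{k_t}$ has the following two properties, which pass to $(u_{e(t)})$ for every $e\in\eee$.
\begin{enumerate}
\item[(Q0)] For every $0$-chain there is $y^*\in B_{Y^*}$ with $y^*(Tu_t)\geq\theta_1$ along it.
\item[(Q1)] Along every $1$-chain $(u_t)$ is weakly null.
\end{enumerate}

Every $0$-chain is the image of the chain $(0^n)_n$ under an element of $\eee$. Every comb of type $(i,j)$ is the image of the comb $((ij)^n(1-i))_n$ under an element of $\eee$; use the levels $|t_n\wedge\sg|$ and $|t_n|$. Being weak Cauchy and being weakly null are co-analytic conditions. After five applications of Theorem \ref{mil} with the empty stem, we may therefore assume that $(u_t)$ is weak Cauchy along all $0$-chains or along none, and, for each type, weakly null along all combs of that type or along none.

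By weak precompactness, all $0$-chains are weak Cauchy. Fix a type $(i,j)$ and a branch $\sg$ with infinitely many digits of each kind. For each $l$ with $\sg(l)=i$, consider the nodes $(\sg|l)(1-i)1^r$ whose length $m$ satisfies $\sg(m)=j$. They form a $1$-chain. By (Q1) and Theorem \ref{bft}(b), we can select from these chains a weakly null comb of type $(i,j)$. So all combs of the four types are weakly null, and hence so are all infinite antichains.

Put $w_\varnothing=\varnothing$ and $w_{ti}=w_t0i$. Every branch of this dyadic subtree is a $0$-chain. Thus $(u_{w_t})$ is a weak James tree in $A$, and by (Q0) the images of its branch limits under $T^{**}$ have norm at least $\theta_1$. Lemma \ref{select}(b) gives (1)--(4).

For the last assertion, let $(x_t)$ be a weak James tree in $A$ with $\|T^{**}x^{**}_\sg\|\geq\theta$ for uncountably many $\sg$. By Fact \ref{count}, any given countable subset of $X^*$ is annihilated by one of these $x^{**}_\sg\in\overline A$. Hence $\chi(T,A)\geq\theta$.
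\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) One direction is Theorem \ref{sub}. Conversely, a JT-sequence is weakly precompact, since every infinite set of nodes contains an infinite chain or an infinite antichain. Its absolutely convex hull $A$ is then weakly precompact as well (see \cite{Ro2}). If $T$ fixes the sequence, the last paragraph of the previous proof gives $\chi(T,A)>0$.

(b) The ``if'' part is \cite[Lemma 13]{Do}, applied to $QT$. Suppose that $T^*$ has non-separable range. If $T$ does not fix a copy of $\ell_1$, then $A=T(B_X)$ is weakly precompact. Since $\|y^*\|_A=\|T^*y^*\|$, Theorem \ref{sub} applies to $A$ and the identity of $Y$.

Otherwise $T(X)$ contains a copy $E$ of $\ell_1$, and we follow an argument of Pe{\l}czy\'nski. Extend a surjection $E\to C[0,1]\subseteq\ell_\infty$ to an operator $V:Y\to\ell_\infty$. By \cite{Pe}, every copy of $C[0,1]$ in a separable space contains a further copy which is complemented in that space. Apply this in $\overline{V(Y)}$ and compose $V$ with the projection. We obtain a quotient map $Q$ from $Y$ onto a space isomorphic to $C[0,1]$ such that $QT$ is surjective. The space $C[0,1]$ has a JT-basis \cite[\S1]{Do}, and this basis has a bounded lifting by the open mapping theorem.
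\end{proof}

\section{Comments}

\subsection{ }
Theorem \ref{main} has no counterpart inside $X$. Bourgain and Delbaen \cite{BD} constructed a separable infinite-dimensional $\mathcal L_\infty$-space with the Schur property. It contains $\ell_1$, so its dual is non-separable. Its dual is weakly sequentially complete, so it has no complemented copy of $\ell_1$. It contains no JT-sequence, because its weakly null sequences are norm null.

The separability of $Y$ is needed too. Every separable quotient of $\ell_\infty$ is reflexive, so an embedding of $JT$ into $\ell_\infty$ fixes no JT-basis in a quotient.

\subsection{ }
The proof of Theorem \ref{main} also gives information about a single operator. The vectors $D_k\uu^F$ constructed in \S4 are bounded combinations of averages of the $b_\sg$. So let $T$ be any operator between separable spaces with $s(T)>0$. Then either $T$ fixes a JT-basis in a quotient, for every $\theta<s(T)$, or $T^*$ maps some bounded sequence to a sequence equivalent to the basis of $c_0$.

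\subsection{ }
Theorem \ref{sub} can fail at the endpoint $\theta=\chi(T,A)$. Let $(e_n)$ be the basis of $JT$, which is bimonotone, and let $(P_n)$ be its basis projections. Let $X$ be $JT$ with the equivalent norm whose dual norm is
\[ |x^*|=\|x^*\|+\sum_n2^{-n}|x^*(e_n)|. \]
For the identity of $X$ and $A=B_X$ we have $\chi=1$. Suppose that (4) held with $\theta=1$ for a weak James tree in $B_X$. By Fact \ref{count}, some $x^{**}_\sg$ would annihilate all coefficient functionals of $(e_n)$. Then
\[ 1=x^{**}_\sg(f_\sg)\leq\liminf_n|f_\sg-P_n^*f_\sg|\leq\|f_\sg\|<|f_\sg|\leq1, \]
which is absurd.

\end{document}
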